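\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bf}{\thesection.}{1ex}{\centering}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dj}{\dot{\Delta}_{j}}
\numberwithin{equation}{section}
\begin{document}
\begin{center}\large
{\bf Navier-Stokes blow-up rates in subcritical Besov spaces:\\ the full range of indices}
\end{center}
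\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $u$ solve the Navier-Stokes equations on $\R^n$, $n\geq3$, and blow up at time $T$. With $s_p=-1+\frac np$, we prove that $\|u(t)\|_{\dot B^{s_p+\epsilon}_{p,q}}\gtrsim(T-t)^{-\epsilon/2}$ for all $p,q\in[1,\infty]$ when $0<\epsilon<2$, and for all $p\in[1,\infty]$ when $(\epsilon,q)=(2,1)$. This removes the restrictions on $p$ and $q$ in a theorem of Davies and Koch for $\epsilon<2$, and the restriction $p<\infty$ for $\epsilon=2$. For $\epsilon=2$ and $q>1$ we lose only a factor $|\log(T-t)|^{1-1/q}$. The scale-invariant estimates persist under small smooth forces, and for $n=3$ we show that no other indices have this property. In every remaining space, including $\dot H^s$ for all $s\geq\frac52$, there are arbitrarily small data which blow up arbitrarily soon under a smooth force that is arbitrarily small in $L^1_tH^k_x$. This last result takes the forced singularity announced by OpenAI in 2026 as an input.
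\end{abstract}

\section{Introduction}
In units for which the viscosity equals one, the velocity $u$ and pressure $\varpi$ of an incompressible fluid filling $\R^n$, $n\geq3$, obey
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\varpi=f,\qquad\nabla\cdot u=0.
\end{equation}
We always take $f\in C^\infty([0,\infty);H^\infty)$, where $H^\infty=\bigcap_kH^k(\R^n)$, so the force is never singular. Let $\PP$ denote the Leray projection.
\begin{definition}
A {\em regular solution} on $[0,T)$ is a divergence-free $u\in C^\infty([0,T);H^\infty)$ with $\partial_tu-\Delta u+\PP\nabla\cdot(u\otimes u)=\PP f$. It {\em blows up} at $T<\infty$ if it has no regular extension to a longer interval.
\end{definition}
The equations are invariant under
\begin{equation}\label{scaling}
u\mapsto\lambda u(\lambda^2t,\lambda x),\qquad f\mapsto\lambda^3f(\lambda^2t,\lambda x).
\end{equation}
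Put $s_p=-1+\frac np$. For $\epsilon>0$ the homogeneous Besov space $\dot B^{s_p+\epsilon}_{p,q}$ is subcritical, and the rate dictated by \eqref{scaling} for a solution blowing up at $T$ is
\begin{equation}\label{rate}
\|u(t)\|_{\dot B^{s_p+\epsilon}_{p,q}}\geq c\,(T-t)^{-\epsilon/2}\quad\text{for all }t\in[0,T),
\end{equation}
with $c>0$ independent of $u$. We ask for which $(\epsilon,p,q)$ this holds.

The earlier results concern $f=0$. Leray's $L^\infty$ bound \cite{leray} gives \eqref{rate} for $(\epsilon,q)=(1,1)$, and the theory of mild solutions gives it for $\epsilon<1$ (see \cite{DK}). For $n=3$ and $p=2$, it is due to Robinson, Sadowski and Silva \cite{RSS} when $\epsilon\in(1,2)$ and $q=2$, to Cheskidov and Zaya \cite{CZ} and McCormick et al.\ \cite{mcc} when $(\epsilon,q)=(1,2)$, and to \cite{mcc} when $(\epsilon,q)=(2,1)$. Davies and Koch \cite{DK} extended these energy methods to all $n\geq3$. They obtained \eqref{rate} for $\epsilon\in[1,2)$ with $p,q<\frac n{2-\epsilon}$, and for $(\epsilon,q)=(2,1)$ with $p<\infty$. Whether \eqref{rate} holds in $\dot H^{5/2}(\R^3)$, or in $\dot H^s(\R^3)$ for $s>\frac52$, is asked at the end of \cite{mcc}.

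Our first theorem reaches the weakest norm at each of these levels of scaling. Here $\varphi$ is the Littlewood-Paley cutoff, and dependence on $\varphi$ includes dependence on $n$.
\begin{theorem}\label{main}
Let $n\geq3$, let $u$ be a regular solution which blows up at $T$, and let $t\in[0,T)$ and $p,q\in[1,\infty]$. If $0<\epsilon<2$, or if $(\epsilon,q)=(2,1)$, then
\begin{equation}\label{main1}
\|u(t)\|_{\dot B^{s_p+\epsilon}_{p,q}}+\int_t^T\|f(s)\|_{\dot B^{s_p+\epsilon}_{p,q}}\dd s\gtrsim_{\varphi,\epsilon}(T-t)^{-\epsilon/2}.
\end{equation}
If $f=0$ and $\mathcal R(t):=\|u(t)\|_{L^2}(T-t)^{-(n-2)/4}$, then also
\begin{align}
\|u(t)\|_{\dot B^{s_p+2}_{p,q}}&\gtrsim_\varphi(T-t)^{-1}\big[\log(e+\mathcal R(t))\big]^{-(1-1/q)},\label{main2}\\
\|u(t)\|_{\dot B^{s_p+\epsilon}_{p,q}}&\gtrsim_{\varphi,\epsilon}(T-t)^{-\epsilon/2}\,\mathcal R(t)^{-2(\epsilon-2)/(n+2)}\qquad\text{for }\epsilon>2.\label{main3}
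\end{align}
\end{theorem}
For example, when $f=0$ the $C^\alpha$ seminorm of $u(t)$ is $\gtrsim(T-t)^{-(1+\alpha)/2}$ for each $\alpha\in(0,1)$. In $\dot H^{5/2}(\R^3)$, \eqref{main2} gives the rate $(T-t)^{-1}|\log(T-t)|^{-1/2}$, whereas the bound of Cortissoz, Montero and Pinilla \cite{CMP} on the torus loses a full logarithm. Estimate \eqref{main3} is a Besov form of the rate $(T-t)^{-2s/5}$ in \cite{RSS}; compare \cite{IK} for the Euler equations.

Our second theorem shows that the range in \eqref{main1} cannot be enlarged, however strong a Sobolev norm is used for the force.
\begin{theorem}\label{sharp}
Let $n=3$, $q\in(1,\infty]$, $\epsilon>2$, $k\in\mathbb N$ and $\delta>0$. There is a regular solution $u$, with $u(0)\in\mathcal S$ and $f\in C^\infty_c([0,\infty);\mathcal S)$, which blows up at a time $T\leq\delta$ and satisfies
\begin{equation*}
\|u(0)\|_{\dot B^{s_1+2}_{1,q}}+\|u(0)\|_{\dot B^{s_1+\epsilon}_{1,1}}+\|\nabla u(0)\|_{L^\infty}+\int_0^T\|f(t)\|_{H^k}\dd t\leq\delta.
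\end{equation*}
\end{theorem}
\begin{corollary}\label{class}
Let $n=3$, $\epsilon>0$ and $p,q\in[1,\infty]$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There are $c>0$ and $k\in\mathbb N$ such that \eqref{rate} holds for every regular solution which blows up at a time $T\leq1$ and whose force satisfies $\int_0^T\|f\|_{H^k}\dd t\leq c$.
\item Either $\epsilon<2$, or $(\epsilon,q)=(2,1)$.
\end{enumerate}
\end{corollary}
Thus both questions from \cite{mcc} have negative answers once small smooth forces are admitted. The same goes for a bound $c(T-t)^{-1}$ on $\|\nabla u(t)\|_{L^\infty}$ or on $\|\curl u(t)\|_{L^\infty}$.

Theorem \ref{sharp} and the implication (i)$\Rightarrow$(ii) rely on the forced singularity of OpenAI \cite{openai}, a recent preprint whose main result we quote as Theorem \ref{block}. Nothing else in the paper depends on it.
\begin{remark}
We do not decide \eqref{rate} outside the range (ii) when $f$ is exactly zero. A counterexample there would be a singular solution of the unforced equations. Theorem \ref{sharp} shows that no proof can be uniform under small forces. It does not exclude constants which depend on the solution; in particular, our data have large energy.
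\end{remark}

Several ideas are borrowed. Following the flow of the low frequencies is a standard device for transport-diffusion equations \cite[Chapter 3]{BCD}, and the case $(\epsilon,q)=(2,1)$ parallels the Euler theory in $B^1_{\infty,1}$ \cite{PP}. Accumulating a large strain from many scales is central to the work of Bourgain and Li \cite{BL} and Elgindi \cite{elgindi}, and vortex layers at separated scales are used by C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}. Waves on a linear flow go back to Kelvin; see \cite{CC}. Steering by means of a large auxiliary flow is in the spirit of Coron's return method \cite{coron}. The final insertion of a singular solution into a hole cut in a smooth one follows Cao, Chi and Nie \cite{CCN}, whose forces are small in $L^1_tH^s_x$ for $s<\frac12$. The main additional ingredient here is Proposition \ref{tour}, which steers the deformation at a stagnation point of an {\em unforced} Euler flow with small data.

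Section \ref{s2} fixes notation. Section \ref{s3} contains a frequency-localised estimate, from which Theorem \ref{main} is deduced in section \ref{s4}. The Euler flows are built in section \ref{s5}, and section \ref{s6} proves Theorem \ref{sharp} and Corollary \ref{class}.

\section{Besov spaces}\label{s2}
We use the conventions of \cite[Chapter 2]{BCD}. Thus $\dot S_j=\chi(2^{-j}D)$ and $\Dj=\varphi(2^{-j}D)$, where $\chi$ is supported in $\{|\xi|\leq\frac43\}$ and $\varphi$ in $\{\frac34\leq|\xi|\leq\frac83\}$. For $v\in L^2$ we have $v=\sum_j\Dj v$ and $\dot S_jv=\sum_{j'<j}\dot\Delta_{j'}v$. The Besov norms are
\[
\|v\|_{\dot B^s_{p,q}}=\big\|j\mapsto2^{js}\|\Dj v\|_{L^p}\big\|_{l^q(\mathbb Z)}.
\]
Bernstein's inequality gives
\begin{equation}\label{embed}
\|v\|_{\dot B^{s_{p_2}+\epsilon}_{p_2,q_2}}\lesssim_n\|v\|_{\dot B^{s_{p_1}+\epsilon}_{p_1,q_1}}\qquad\text{for }p_1\leq p_2,\ q_1\leq q_2.
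\end{equation}
\begin{lemma}\label{kernel}
Let $m$ be smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $\lambda$. There is $c>0$ such that, for $s\geq0$, the kernel $G_{j,s}$ of $m(D)e^{s\Delta}\Dj$ satisfies
\[
\int(1+2^j|y|)\,|G_{j,s}(y)|\dd y\lesssim_{m,\varphi}2^{j\lambda}e^{-c4^js}.
\]
Moreover $\|m(D)e^{s\Delta}\Dj v\|_{L^\infty}\lesssim_{m,\varphi}2^{j\lambda}e^{-c4^js}\|\Dj v\|_{L^\infty}$.
\end{lemma}
\begin{proof}
By scaling take $j=0$. The symbol is supported in a fixed annulus and each of its derivatives is $O(e^{-cs})$, so $|G_{0,s}(y)|\lesssim e^{-cs}(1+|y|)^{-n-2}$. For the second claim, replace $\varphi$ by an annular cutoff equal to one on its support.
\end{proof}
We also use the classical local theory \cite{kato}, \cite[Chapter 7]{BCD}. For divergence-free $H^\infty$ data, the Navier-Stokes and Euler equations have unique local solutions in $H^\infty$, and these continue as long as one $H^m$ norm with $m>\frac n2+1$ stays bounded.

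\section{A frequency-localised estimate}\label{s3}
For a regular solution $u$, write
\[
a_j=\|\Dj u\|_{L^\infty},\qquad\ell_j=\sum_{j'<j-2}2^{j'}a_{j'},\qquad h_j=\sum_{j'\geq j-2}a_{j'}.
\]
The point of the next estimate is that low frequencies enter only through their gradient.
\begin{proposition}\label{dyadic}
For all $j\in\mathbb Z$ and $t\in[0,T)$,
\[
a_j(t)\lesssim_\varphi e^{-c4^jt}a_j(0)+\int_0^te^{-c4^j(t-s)}\Big(\ell_jh_j+2^jh_j^2+\|\Dj f\|_{L^\infty}\Big)(s)\dd s.
\]
\end{proposition}
\begin{proof}
Fix $j,t,x$, and let $X$ solve $X'(s)=(\dot S_{j-2}u)(s,X(s))$ with $X(t)=x$. Let $\tilde u$, $\tilde f$, $b$ and $z$ be the functions $u$, $f$, $\dot S_{j-2}u$ and $u-\dot S_{j-2}u$ evaluated at $(s,X(s)+y)$. Then
\[
(\partial_s-\Delta)\tilde u=X'\cdot\nabla\tilde u-\PP\nabla\cdot(\tilde u\otimes\tilde u)+\PP\tilde f.
\]
Both $b$ and $b\otimes b$ have spectrum in $\{|\xi|\leq\frac232^j\}$, so $\Dj$ annihilates them. Since $z$ is divergence-free, $X'\cdot\nabla z=\PP\nabla\cdot(X'\otimes z+z\otimes X')$. With $b_0=b-X'=b-b(s,0)$, it follows that
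\[
(\partial_s-\Delta)\Dj\tilde u=-\Dj\PP\nabla\cdot(b_0\otimes z+z\otimes b_0+z\otimes z)+\Dj\PP\tilde f.
\]
The tensor in brackets is $\lesssim|y|\ell_jh_j+h_j^2$ pointwise. Evaluate Duhamel's formula at $y=0$, apply Lemma \ref{kernel}, and take the supremum over $x$.
\end{proof}

\section{Proof of blowup rates}\label{s4}
All three estimates of Theorem \ref{main} come from a single one. For $\sigma\in(0,1)$ and $\tau>0$, set $\rho_j=2^j\sqrt\tau$ and
\[
N_{\sigma,\tau}(v)=\sqrt\tau\sum_{j\in\mathbb Z}\min\{\rho_j,\rho_j^{-\sigma}\}\,\|\Dj v\|_{L^\infty}.
\]
\begin{proposition}\label{master}
If $u$ blows up at $T$, $t\in[0,T)$ and $\tau=T-t$, then
\[
N_{\sigma,\tau}(u(t))+\int_t^TN_{\sigma,\tau}(f(s))\dd s\gtrsim_{\varphi,\sigma}1.
\]
\end{proposition}
\begin{proof}
After a time translation and a rescaling \eqref{scaling} with $\lambda\in2^{\mathbb Z}$, we may assume that $t=0$ and $T\in(\frac14,1]$. The left-hand side is then comparable to $\eta:=N_{\sigma,1}(u(0))+\int_0^TN_{\sigma,1}(f)\dd s$.

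Let $Y=\sum_j\min\{2^j,1\}a_j$, which is bounded on compact subintervals of $[0,T)$. For $j<0$ we have $\ell_j\leq Y$, and exchanging sums gives $\sum_{j<0}2^jh_j\lesssim Y$. Hence
\[
\sum_{j<0}2^j(\ell_jh_j+2^jh_j^2)\lesssim Y^2.
\]
For $j\geq0$ we have $\ell_j\leq2^jY$ and $h_j\leq4Y$, so $\ell_jh_j+2^jh_j^2\lesssim2^jY^2$. As $\sum_{j\geq0}2^je^{-c4^js}\lesssim s^{-1/2}$, Proposition \ref{dyadic} yields
\[
Y(t)\lesssim Y_0(t)+\int_0^t(t-s)^{-1/2}Y(s)^2\dd s,
\]
where
\[
Y_0(t)=\sum_j\min\{2^j,1\}\Big(e^{-c4^jt}a_j(0)+\int_0^te^{-c4^j(t-s)}\|\Dj f\|_{L^\infty}\dd s\Big).
\]
Take $r=2/\sigma>2$. Since $\|e^{-c4^jt}\|_{L^r(0,1)}\lesssim\min\{1,2^{-\sigma j}\}$, Minkowski's inequality gives $\|Y_0\|_{L^r(0,T)}\lesssim\eta$. Also $s^{-1/2}\in L^{r'}(0,1)$. By Young's inequality, the continuous function $y(t)=\|Y\|_{L^r(0,t)}$ therefore satisfies $y\leq C(\eta+y^2)$, with $y(0)=0$. If $\eta<1/(4C^2)$, this forces $Y\in L^r(0,T)$.

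Now $\|u\|_{L^\infty}\lesssim\|u\|_{L^2}+Y$, and $\|u\|_{L^2}$ is bounded by the energy inequality, so $u\in L^2(0,T;L^\infty)$. The standard estimate
\[
\tfrac{\mathrm d}{\mathrm dt}\|u\|_{H^m}^2\lesssim_m(1+\|u\|_{L^\infty}^2)\|u\|_{H^m}^2+\|f\|_{H^m}^2
\]
then bounds every $H^m$ norm up to $T$, contradicting blowup. Hence $\eta\geq1/(4C^2)$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{embed} we may take $p=\infty$. Let $\tau=T-t$. If $0<\epsilon<2$, choose $\sigma\in(0,1)$ with $\sigma>1-\epsilon$. Then
\[
N_{\sigma,\tau}(v)\leq\tau^{\epsilon/2}\|v\|_{\dot B^{\epsilon-1}_{\infty,\infty}}\sum_j\min\{\rho_j^{2-\epsilon},\rho_j^{1-\sigma-\epsilon}\}\lesssim_\epsilon\tau^{\epsilon/2}\|v\|_{\dot B^{\epsilon-1}_{\infty,\infty}}.
\]
Also $N_{\sigma,\tau}(v)\leq\tau\|v\|_{\dot B^1_{\infty,1}}$. So Proposition \ref{master} gives \eqref{main1}.

Now let $f=0$ and $\sigma=\frac12$, so that $\sum_j\min\{1,\rho_j^{-3/2}\}\,\tau2^ja_j(t)\gtrsim_\varphi1$. Bernstein's inequality gives $\tau2^ja_j(t)\lesssim\rho_j^{(n+2)/2}\mathcal R(t)$. Put $\rho_*=c_*\mathcal R(t)^{-2/(n+2)}$. If $c_*=c_*(\varphi)$ is small, the terms with $\rho_j\leq\rho_*$ contribute at most half of the lower bound, and so
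\[
\sum_{\rho_j>\rho_*}\min\{1,\rho_j^{-3/2}\}\,\tau2^ja_j(t)\gtrsim_\varphi1.
\]
The weights in this sum have $l^{q'}$ norm $\lesssim[\log(e+\mathcal R(t))]^{1/q'}$, so H\"older's inequality gives \eqref{main2}. For $\epsilon>2$ the sum is $\lesssim_\epsilon\tau^{\epsilon/2}\rho_*^{2-\epsilon}\|u(t)\|_{\dot B^{\epsilon-1}_{\infty,\infty}}$, which gives \eqref{main3}.
\end{proof}

\section{Euler flows with prescribed deformation}\label{s5}
From now on $n=3$, so $s_1+2=4$. We fix $q\in(1,\infty)$ and $\delta>0$. We write $(\nabla u)_{il}=\partial_lu_i$ and use the operator norm for matrices. Let $\mathfrak s$ be the space of symmetric trace-free matrices. A {\em path} is an element $A$ of $C^1:=C^1([0,1];\mathfrak s)$, and its {\em deformation} $M_A:[0,1]\to SL_3(\R)$ is defined by $M_A'=AM_A$, $M_A(0)=I$.

For $M\in SL_3(\R)$ put
\[
M_*w=\PP\big[M^{-T}w(M^{-1}\cdot)\big].
\]
This operator is bounded on each $H^k$. The expression in brackets takes gradients to gradients, so $M_*\PP=M_*$. Let $\mathcal V$ be the space of real divergence-free fields with $\hat w\in C_c^\infty(\R^3\setminus\{0\})$. For $w\in\mathcal V$, the map $M\mapsto M_*w$ is smooth into $\mathcal S$. Since $A=A^T$, differentiation shows that $z(t)=M_A(t)_*w$ solves
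\begin{equation}\label{linear}
\partial_tz+Ax\cdot\nabla z+Az+\nabla\pi=0
\end{equation}
with $\pi(t)\in\mathcal S$. This is the Euler equation linearised about the flow $A(t)x$.

Let $\mathcal V_0$ consist of the odd $w\in\mathcal V$ with $\curl w(0)=0$. Because $\curl(M_*w)=M(\curl w)(M^{-1}\cdot)$, each $w\in\mathcal V_0$ defines a smooth map
\[
F_w:SL_3(\R)\to\mathfrak s,\qquad F_w(M)=\nabla(M_*w)(0).
\]
The map $A\mapsto F_w\circ M_A$ is bounded and Lipschitz on bounded subsets of $C^1$.
\begin{definition}
A {\em carrier} is a solution $U\in C^\infty([0,1];H^\infty)$ of the unforced Euler equations with $U(0)\in\mathcal V_0$. It remains odd, and its vorticity continues to vanish at the origin, so $A_U(t):=\nabla U(t,0)$ is a path. A path $A$ is {\em attainable} if for every $\eta>0$ there is a carrier with
\[
\|A_U-A\|_{C^1}<\eta,\qquad\|U(0)\|_{\dot B^4_{1,q}}<\eta,\qquad\|\nabla U(0)\|_{L^\infty}<\delta+\eta.
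\]
\end{definition}
The zero path is attainable. Our aim is the following result, in which the deformation quickly visits prescribed matrices, returns to the identity, and then stays there.
\begin{proposition}\label{tour}
Given $D_1,\dots,D_m\in\mathfrak s$, there is $R$ with the following property. For all $\theta,\eta\in(0,1)$ there is an attainable path $A$ such that
\begin{enumerate}[label=(\alph*)]
\item $|A(0)|<\eta$ and $\|A\|_{C^1([\theta,1])}<\eta$;
\item $|M_A|<R$ on $[0,1]$, and $|M_A-I|<\eta$ on $[\theta,1]$;
\item for each $i$ there is $t_i\in(0,\theta)$ with $|M_A(t_i)-e^{D_i}|<\eta$.
\end{enumerate}
\end{proposition}
The first lemma adds $N$ layers of amplitude $1/N$ at separated scales. They change the strain by an amount of order one, at a cost of order $N^{1/q-1}$ in $\dot B^4_{1,q}$. This is where $q>1$ is used.
\begin{lemma}\label{layers}
Let $w\in\mathcal V_0$, and let $(A_s)_{s\in[0,1]}$ solve the differential equation
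\begin{equation}\label{layereq}
\partial_sA_s=F_w\circ M_{A_s}
\end{equation}
in $C^1$, with $|A_s(0)|\leq\delta$ for all $s$. If $A_0$ is attainable, then so is $A_1$.
\end{lemma}
\begin{proof}
{\bf Adding one layer.} Let $U$ be a carrier with $\kappa(U):=\|\nabla U\|_{L^\infty([0,1]\times\R^3)}\leq K$. Constants $C_K$ depend only on $K$ and $w$. We claim that for $0<h\leq1/C_K$ there is a carrier $U'$ with
\begin{equation}\label{step}
\begin{aligned}
\|A_{U'}-A_U-hF_w\circ M_{A_U}\|_{C^1}&\leq C_Kh^2,\\
\kappa(U')&\leq\max\{\kappa(U),\|A_U\|_{C^0}+C_Kh\}+C_Kh^2,\\
\|\nabla U'(0)\|_{L^\infty}&\leq\max\{\|\nabla U(0)\|_{L^\infty},|A_U(0)|+C_Kh\}+C_Kh^2,\\
\|U'(0)\|^q_{\dot B^4_{1,q}}&=\|U(0)\|^q_{\dot B^4_{1,q}}+h^q\|w\|^q_{\dot B^4_{1,q}}.
\end{aligned}
\end{equation}
Write $A=A_U$. For $L\in2^{\mathbb N}$, the field $U^L(t,x)=LU(t,x/L)$ is a carrier with the same path, the same supremum of the gradient at each time, and the same initial $\dot B^4_{1,q}$ norm. For each $l\geq0$, Taylor's theorem gives $|\nabla^l(U^L-Ax)|\lesssim_{U,l}L^{-1}(1+|x|)^2$. Put $z=M_A(t)_*w$ and $W=U^L+hz$. By \eqref{linear}, $W$ solves the Euler equations with force
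\[
r=h\big[(U^L-Ax)\cdot\nabla z+z\cdot\nabla(U^L-Ax)\big]+h^2z\cdot\nabla z.
\]
For $L$ large, depending on $U$ and $h$, we have $\|r\|_{H^3}\leq C_Kh^2$ and $\|\nabla W\|_{W^{3,\infty}}\leq C_K$ on $[0,1]$.

Let $U'$ be the unforced Euler solution with data $W(0)\in\mathcal V_0$. The difference $d=U'-W$ satisfies
\begin{equation}\label{diff}
\partial_td+(W+d)\cdot\nabla d+d\cdot\nabla W+\nabla\pi_d=-r,\qquad d(0)=0.
\end{equation}
The $H^3$ energy estimate involves $W$ only through its derivatives, and reads
\[
\tfrac{\mathrm d}{\mathrm dt}\|d\|_{H^3}\leq C_K(\|d\|_{H^3}+\|d\|_{H^3}^2+h^2).
\]
So for small $h$ the solution $U'$ exists on $[0,1]$, and $\|d\|_{H^3}\leq C_Kh^2$. Since
\[
-\Delta\pi_d=2\tr(\nabla W\nabla d)+\tr(\nabla d\,\nabla d)+\nabla\cdot r,
\]
we also have $\|\nabla^2\pi_d\|_{H^2}\leq C_Kh^2$. Differentiate \eqref{diff} in $x$ and evaluate at the origin, where the odd fields $W$ and $d$ vanish. As $H^2\subset L^\infty$, this gives $\|\nabla d(\cdot,0)\|_{C^1}\leq C_Kh^2$, which is the first line of \eqref{step}.

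As $L\to\infty$, we have $\nabla U^L\to A$ uniformly on $\{|x|\leq\sqrt L\}$, and $\nabla z\to0$ uniformly outside this ball. This gives the second and third lines. The last holds because, for large $L$, no dyadic block sees both $U^L(0)$ and $w$.

{\bf Iteration.} Let $\Lambda=1+\sup_s\|A_s\|_{C^1}$. Given a small $\eta$, take a carrier $U_0$ as in the definition of attainability of $A_0$, and put $K=\max\{\kappa(U_0),\Lambda+1\}+1$. Apply the claim repeatedly with $h=1/N$ to obtain $U_1,U_2,\dots$, and set $e_l=\|A_{U_l}-A_{lh}\|_{C^1}$. As long as $e_l\leq1$ and $\kappa(U_l)\leq K$, the first line of \eqref{step} is an Euler scheme for \eqref{layereq}:
\[
e_{l+1}\leq(1+Ch)e_l+C_Kh^2.
\]
Here $C$ depends only on $\Lambda$ and $w$, and not on $K$. Hence $e_l\leq e^C(\eta+C_Kh)$, while the second line gives $\kappa(U_l)\leq K-1+lC_Kh^2$. If $\eta$ is small and then $N$ is large, both conditions persist up to $l=N$. The last two lines of \eqref{step} give
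\[
\|\nabla U_N(0)\|_{L^\infty}\leq\delta+e^C\eta+O_K(h),\qquad\|U_N(0)\|^q_{\dot B^4_{1,q}}\leq\eta^q+h^{q-1}\|w\|_{\dot B^4_{1,q}}^q.
\]
Letting $N\to\infty$ and then $\eta\to0$ shows that $A_1$ is attainable.
\end{proof}
Next we show that, on commuting matrices, the function $F_w$ is essentially arbitrary.
\begin{lemma}\label{dense}
Let $\mathfrak a\subset\mathfrak s$ be the plane of matrices which are diagonal in a given orthonormal basis. The maps $X\mapsto F_w(e^X)$, with $w\in\mathcal V_0$ such that $F_w(e^{\mathfrak a})\subset\mathfrak a$, are dense in $C^2_{\rm loc}(\mathfrak a;\mathfrak a)$.
\end{lemma}
\begin{proof}
By rotation we may use the standard basis. The closure $\mathcal G$ of these maps is a linear space. For $\xi\in(0,\infty)^3$ and $b\in\R^3$, consider the odd field
\[
W_{\xi,b}(x)=\sum_{i=1}^3\frac{b_i}{\xi_i}\sin(\xi_ix_i)\prod_{l\neq i}\cos(\xi_lx_l)\,e_i,\qquad\nabla W_{\xi,b}(0)=\operatorname{diag}(b).
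\]
Write $\zeta_i=\xi_i^2$. The field with $b=\zeta$ is a gradient, and $W_{\xi,b}$ is divergence-free when $\sum b_i=0$. So $\PP$ acts on these modes by $b\mapsto b-\zeta\sum b_i/\sum\zeta_i$. If $M=e^X$ with $X\in\mathfrak a$, and $y_i=e^{-2X_{ii}}$, then $W\mapsto M^{-T}W(M^{-1}\cdot)$ replaces $(\zeta_i,b_i)$ by $(y_i\zeta_i,y_ib_i)$.

Consequently, for $\rho\in C_c^\infty((0,\infty)^3)$, the field $w=\PP\int\rho(\xi)W_{\xi,b}\dd\xi$ lies in $\mathcal V_0$, and $F_w(e^X)=\int\rho(\xi)\Phi_{\zeta,b}(X)\dd\xi$, where $\Phi_{\zeta,b}(X)$ is diagonal with entries
\[
y_ib_i-y_i\zeta_i\,\frac{y\cdot b}{y\cdot\zeta}.
\]
Concentrating $\rho$ at a point shows that $\Phi_{\zeta,b}\in\mathcal G$.

We record values in $\mathfrak a$ by their second and third diagonal entries. On the domain we use the global coordinates $r_2=y_2/y_1$ and $r_3=y_3/y_1$. For $\zeta=(1,\alpha_2,\alpha_3)$ we find
\[
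\Phi_{\zeta,e_1}=-y_1\big(\alpha_2\partial_{\alpha_2},\alpha_3\partial_{\alpha_3}\big)\log(1+\alpha_2r_2+\alpha_3r_3),\qquad\Phi_{\zeta,e_2}=(y_2,0)+r_2\Phi_{\zeta,e_1}.
\]
These are smooth up to $\alpha=0$. Their Taylor coefficients there are limits of difference quotients with $\alpha_2,\alpha_3>0$, and so belong to $\mathcal G$. For $i,j\geq1$, the coefficient of $\alpha_2^i\alpha_3^j$ in the first and that of $\alpha_2^{i-1}\alpha_3^j$ in the second are non-zero multiples of
\[
y_1r_2^ir_3^j\,(i,j)\qquad\text{and}\qquad y_1r_2^ir_3^j\,(i-1,j)
\]
respectively. The vectors $(i,j)$ and $(i-1,j)$ are independent. So $\mathcal G$ contains $y_1r_2r_3P(r_2,r_3)$ for every polynomial map $P:\R^2\to\R^2$, and these maps are dense.
\end{proof}
\begin{proof}[Proof of Proposition \ref{tour}]
We use induction on $m$. For $m=0$, take $A=0$ and $R=2$. Suppose that the result holds for $D_1,\dots,D_{m-1}$ with constant $R'$. Put $D=D_m$ and $R=\max\{R',e^{|D|}\}+1$, and fix $\theta$ and $\eta$.

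{\bf One visit.} Choose a plane $\mathfrak a\ni D$ as in Lemma \ref{dense}, a matrix $E\in\mathfrak a\setminus\R D$ with $|E|\leq\delta/4$, and a linear form $\mu$ on $\mathfrak a$ with $\mu(E)=1$ and $\mu(D)=0$. Let $\gamma\in C_c^\infty((0,\theta))$ satisfy $0\leq\gamma\leq1$ and $\gamma(\theta/2)=1$. Define maps from $\mathfrak a$ to $\mathfrak a$ by
\[
G_1=E,\qquad G_2(X)=\gamma'(\mu(X))D,\qquad G_3=-E.
\]
The equation $\partial_sB_s(t)=G_i(\int_0^tB_s)$ for $s\in[i-1,i]$, with $B_0=0$, is solved on these three intervals by
\[
sE,\qquad E+(s-1)\gamma'(t)D,\qquad(3-s)E+\gamma'(t)D.
\]
(On the second interval, $\mu(\int_0^tB_s)=t$.) The final path $\gamma'D$ has deformation $e^{\gamma(t)D}$, so it satisfies (a), (b), and (c) for $i=m$. These conditions are open in $C^1$.

For $\mathfrak a$-valued paths we have $M_B(t)=\exp\int_0^tB$. By Lemma \ref{dense} and continuous dependence for differential equations in $C^1([0,1];\mathfrak a)$, we may therefore replace $G_i$ by $F_{w_i}\circ\exp$ for suitable $w_i\in\mathcal V_0$. Writing $F_s=F_{w_i}$ for $s\in[i-1,i)$, we obtain a solution of
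\begin{equation}\label{three}
\partial_sB_s=F_s\circ M_{B_s},\qquad s\in[0,3],
\end{equation}
such that $B_0=0$, $|B_s(0)|\leq\delta/2$, and $B_3$ satisfies (a), (b), and (c) for $i=m$.

{\bf Inserting the other visits.} Take attainable paths $A^l$ given by the induction hypothesis with parameters $\theta_l,\eta_l\to0$, and write $M^l=M_{A^l}$. These are uniformly bounded, as are their inverses, since $\det M^l=1$. We solve \eqref{three} starting from $A^l$ instead of $0$.

For the moment, cut off $F_s$ smoothly outside a compact neighbourhood in $SL_3(\R)$ of the set of matrices $M_{B_s}(t)$ and of $\{|M|\leq R'\}$. The solution then exists for $s\in[0,3]$. Write it as $A^l+B^l_s$, and its deformation as $M^lN^l_s$, so that
\[
B^l_s=\int_0^sF_{s'}(M^lN^l_{s'})\dd s',\qquad\partial_tN^l_s=(M^l)^{-1}B^l_sM^lN^l_s,\qquad N^l_s(0)=I.
\]
Thus $B^l_s$, $N^l_s$ and $\partial_tN^l_s$ are bounded independently of $l$, and $N^l_s=I+O(\theta_l)$ on $[0,\theta_l]$.

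Let $e_l(t)=\sup_s|N^l_s(t)-M_{B_s}(t)|$. For $t\geq\theta_l$ we have $|M^l-I|<\eta_l$, whence
\[
|B^l_s(t)-B_s(t)|\lesssim\eta_l+e_l(t),\qquad e_l(t)\lesssim\theta_l+\eta_l+\int_{\theta_l}^te_l.
\]
By Gronwall's inequality, $e_l\to0$ uniformly. In particular, for large $l$ the cutoff is never active. Moreover
\[
\partial_tB^l_s=\int_0^s\mathrm dF_{s'}(M^lN^l_{s'})\big[(A^l+B^l_{s'})M^lN^l_{s'}\big]\dd s',
\]
and $\|A^l\|_{C^1([\theta_l,1])}\to0$, so $\|A^l+B^l_3-B_3\|_{C^1([\theta_l,1])}\to0$.

At $t=0$ we have $B^l_s(0)=B_s(0)$, so $|A^l(0)+B^l_s(0)|\leq\delta$ for large $l$. Three applications of Lemma \ref{layers} show that $A=A^l+B^l_3$ is attainable. Its deformation is $M^l+o(1)$ on $[0,\theta_l]$ and $M_{B_3}+o(1)$ on $[\theta_l,1]$. So $A$ satisfies (a)--(c) for large $l$.
\end{proof}

\section{Proof of sharpness}\label{s6}
We shall use the following result; see \cite{LR} for a further account of the construction.
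\begin{theorem}\label{block}
{\em(\cite{openai}, Theorem 1.1).} There are a force $\bar f\in C_c^\infty((0,\infty)\times\R^3)$, a compact set $\mathcal K\subset\R^3$, and a smooth solution $(\bar u,\bar\varpi)$ of \eqref{NS} on $[0,1)\times\R^3$ with force $\bar f$, such that $\bar u(t)$ and $\bar\varpi(t)$ are supported in $\mathcal K$ for all $t<1$, and $\limsup_{t\nearrow1}\|\bar u(t)\|_{L^\infty}=\infty$.
\end{theorem}
The plan is to produce a late state of $\bar u$ from tiny impulses, amplified by a carrier. This is possible because every field splits into pieces which become small after suitable deformations.
\begin{lemma}\label{split}
Let $v\in H^k$ be real and divergence-free. There are $v_1,\dots,v_m\in\mathcal V$ and $D_1,\dots,D_m\in\mathfrak s$ such that
\[
\Big\|v-\sum_iv_i\Big\|_{H^k}<\delta,\qquad\sum_i\|(e^{D_i})_*v_i\|_{H^k}<\delta.
\]
\end{lemma}
\begin{proof}
The space $\mathcal V$ is dense in the divergence-free subspace of $H^k$, and each $(e^{D_i})_*$ is bounded. So we may assume that $\hat v$ is supported in a ball $\{|\xi|\leq\rho\}$, and need only find divergence-free $v_i\in H^k$. Since $v=\sum_l\PP((v\cdot e_l)e_l)$, it suffices by symmetry to treat $\PP(\phi e_3)$, where $\phi\in L^2$ is real with spectrum in that ball.

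Divide the $(\xi_1,\xi_2)$-plane into $m$ double sectors of opening $\pi/m$, and write $\phi=\sum_i\phi_i$ accordingly on the Fourier side. The $\phi_i$ are real and mutually orthogonal. Let $b_i\perp e_3$ be a unit normal to the bisector of the $i$th sector, so that $|\xi\cdot b_i|\leq\pi\rho/(2m)$ on the spectrum of $\phi_i$. Put
\[
v_i=\PP(\phi_ie_3),\qquad D_i=(\log m)(e_3\otimes e_3-b_i\otimes b_i),\qquad M=e^{D_i}.
\]
Then $M^{-T}e_3=e_3/m$. The spectrum of $\phi_i(M^{-1}\cdot)$ is the image of that of $\phi_i$ under $M^{-T}$, which multiplies the $b_i$ component by $m$ and increases no other component. It therefore lies in $\{|\xi|\leq2\rho\}$. By the Cauchy-Schwarz inequality,
\[
\sum_i\|(e^{D_i})_*v_i\|_{H^k}\lesssim_{k,\rho}m^{-1}\sum_i\|\phi_i\|_{L^2}\leq m^{-1/2}\|\phi\|_{L^2},
\]
which is small for large $m$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $q<\infty$ and $\delta<1$, and it is enough to prove the bound with an absolute multiple of $\delta$ on the right. Choose $T\in(0,\delta)$ with $\int_{1-T}^1\|\bar f\|_{H^k}\dd t<\delta$. Let $V$, $P$ and $g$ be $\bar u$, $\bar\varpi$ and $\bar f$ evaluated at time $1-T+t$, so that $V$ blows up at $T$. Apply Lemma \ref{split} to $V(0)$, obtaining $v_i$ and $D_i$, and let $R$ be given by Proposition \ref{tour}. Fix $\psi\in C_c^\infty(\R^3)$ equal to one near $\mathcal K$.

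Three parameters remain: small numbers $\theta<T/4$ and $\eta<1$, and a large $L\in2^{\mathbb N}$. Constants $C$ are independent of all three, and $o(1)$ refers to $L\to\infty$ with $\theta$ and $\eta$ fixed.

{\bf The background flow.} Conditions (a)--(c) of Proposition \ref{tour} are open. So there is a carrier $Z$ whose path $A=A_Z$ satisfies them, and for which $\|Z(0)\|_{\dot B^4_{1,q}}<\delta$ and $\|\nabla Z(0)\|_{L^\infty}<2\delta$. Write $M=M_A$.

Let $Z^\nu$ be the unforced solution with viscosity $\nu=L^{-2}$ and data $Z(0)$. For large $L$ it exists on $[0,1]$, it is odd, and $Z^\nu\to Z$ in $C^1([0,1];H^l)$ for every $l$. This is the classical inviscid limit \cite{kato}, which follows from the $H^l$ energy estimate for $Z^\nu-Z$, whose equation has source $\nu\Delta Z$. Then
\[
U(t,x)=LZ^\nu(t,x/L)
\]
solves \eqref{NS} with zero force and some pressure $\varpi_U$. By Taylor's theorem,
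\begin{equation}\label{close}
|\partial_t^i\nabla^l(U-Ax)|\leq o(1)(1+|x|)^2\qquad\text{for }i\in\{0,1\}\text{ and each }l\geq0.
\end{equation}
By scaling,
\begin{equation}\label{data}
\|U(0)\|_{\dot B^4_{1,q}}<\delta,\qquad\|\nabla U(0)\|_{L^\infty}<2\delta,\qquad\|U(0)\|_{\dot B^{2+\epsilon}_{1,1}}=L^{2-\epsilon}\|Z(0)\|_{\dot B^{2+\epsilon}_{1,1}}=o(1).
\end{equation}
The field
\[
\tilde U(t,x)=\curl\Big(\psi(x)\int_0^1sU(t,sx)\times x\dd s\Big)
\]
is divergence-free, has fixed compact support, and equals $U$ near $\mathcal K$. By (a) and \eqref{close},
\begin{equation}\label{quiet}
\|\tilde U\|_{C^1([\theta,1];H^{k+2})}\leq C\eta+o(1).
\end{equation}

{\bf The solution.} Let $\beta_i$ be a smooth non-decreasing function of time which rises from $0$ to $1$ within a subinterval of $(0,\theta)$ on which $|M-e^{D_i}|<\eta$. Let $\beta$ be such a function which rises within $(\theta,2\theta)$. Put
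\[
w=\sum_i\beta_i(t)M(t)_*v_i,\qquad y=(1-\beta)w+\beta(V-\tilde U),\qquad u=U+y.
\]
By (b), every Schwartz seminorm of $w$ is bounded independently of $\theta$, $\eta$ and $L$. Write $\mathcal Ly=\partial_ty+U\cdot\nabla y+y\cdot\nabla U$. By \eqref{linear} there is a Schwartz pressure $\pi$ such that
\[
\mathcal Lw+\nabla\pi=\sum_i\beta_i'M_*v_i+e,\qquad e=(U-Ax)\cdot\nabla w+w\cdot\nabla(U-Ax),
\]
and \eqref{close} gives $\sup_t\|e\|_{H^k}=o(1)$. Hence $u$ solves \eqref{NS} on $[0,T)$ with pressure $\varpi_U+(1-\beta)\pi+\beta P$ and force
\[
f=(1-\beta)\Big(\sum_i\beta_i'M_*v_i+e\Big)+\beta'(V-\tilde U-w)+\beta\big(\mathcal L(V-\tilde U)+\nabla P\big)-\Delta y+y\cdot\nabla y,
\]
which belongs to $C^\infty([0,T);\mathcal S)$.

{\bf Bounds for the force.} On $[0,\theta]$ we have $\beta=0$ and $y=w$. Also $\|M_*v_i\|_{H^k}\leq\|(e^{D_i})_*v_i\|_{H^k}+C\eta$ wherever $\beta_i'\neq0$. By Lemma \ref{split},
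\[
\int_0^\theta\|f\|_{H^k}\dd t\leq\delta+C(\eta+\theta)+o(1).
\]
On $[\theta,2\theta]$ we have $\beta_i=1$ and $|M-I|<\eta$. So Lemma \ref{split} and \eqref{quiet} give $\|V-\tilde U-w\|_{H^k}\leq\delta+C(\eta+\theta)+o(1)$. The terms of $f$ which do not contain $\beta'$ are bounded in $H^k$ by $C+o(1)$, because of (a), \eqref{close}, \eqref{quiet} and the smoothness of $(V,P)$ on $[0,T/2]$. Thus
\[
\int_\theta^{2\theta}\|f\|_{H^k}\dd t\leq\delta+C(\eta+\theta)+o(1).
\]
On $[2\theta,T)$ we have $u=(U-\tilde U)+V$, and the two summands have disjoint supports. Their interaction therefore vanishes, and
\begin{equation}\label{late}
f=g-\mathcal L\tilde U+\Delta\tilde U+\tilde U\cdot\nabla\tilde U.
\end{equation}
By the choice of $T$ and \eqref{quiet}, $\int_{2\theta}^T\|f\|_{H^k}\dd t\leq\delta+C\eta+o(1)$.

The right-hand side of \eqref{late} is smooth and compactly supported in space up to time $1>T$. Cutting it off in time after $T$ extends $f$ to an element of $C_c^\infty([0,\infty);\mathcal S)$. Choosing $\theta$ and $\eta$ small, and then $L$ large, we obtain $\int_0^T\|f\|_{H^k}\dd t\leq4\delta$. The datum $u(0)=U(0)\in\mathcal S$ obeys \eqref{data}. Finally $u=V$ on $\mathcal K$ for $t\geq2\theta$, so $u$ is unbounded as $t\nearrow T$ and blows up at $T$.
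\end{proof}
\begin{proof}[Proof of Corollary \ref{class}]
Suppose that (ii) holds. Bernstein's inequality gives $H^3\subset\dot B^{\epsilon-1}_{\infty,1}$ for $\epsilon\in(0,2]$. Apply \eqref{main1} with $p=\infty$. Since $T-t\leq1$, the force term can be absorbed into the right-hand side if $k=3$ and $c$ is small. Then \eqref{embed} gives (i).

If (ii) fails, then Theorem \ref{sharp} and \eqref{embed} provide, for any $k$, solutions which blow up at a time $T$ and for which $T$, $\|u(0)\|_{\dot B^{s_p+\epsilon}_{p,q}}$ and $\int_0^T\|f\|_{H^k}\dd t$ are all arbitrarily small. These violate \eqref{rate} at $t=0$.
\end{proof}

\end{document}
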